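# The Chen–Wang transformation by one summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang derive their representations of mock theta functions from one transformation of basic hypergeometric series, which they deduce from an expansion theorem of Liu. We prove it directly, for an arbitrary coefficient sequence. The two series in the transformation are values of one function, and one summation by parts shows that this function satisfies a first-order $q$-difference equation. The proof uses no $q$-series summation or inversion formula, not even the $q$-binomial theorem.

## 1. Introduction

Throughout, $0<|q|<1$. We write $(x)_n=\prod_{i=0}^{n-1}(1-xq^i)$ and $(x_1,\dots,x_r)_n=(x_1)_n\cdots(x_r)_n$ for $0\le n\le\infty$, and

$$
{}_{r+1}\phi_r\!\left(\begin{matrix}x_0,\dots,x_r\\ y_1,\dots,y_r\end{matrix};q,z\right)=\sum_{k\ge0}\frac{(x_0,\dots,x_r)_k}{(q,y_1,\dots,y_r)_k}\,z^k .
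$$

### The theorem

The main theorem of Chen and Wang [4, Theorem 1.2] states that, if $m\ge 0$ and

$$\max\{|\alpha abz/q|,|\alpha a|,|\alpha b|,|\alpha c_1|,\dots,|\alpha c_m|\}<1,$$

then

$$
\begin{aligned}
&\frac{(\alpha q,\alpha ab/q)_\infty}{(\alpha a,\alpha b)_\infty}\;
{}_{m+2}\phi_{m+1}\!\left(\begin{matrix}q/a,\,q/b,\,\alpha b_1,\dots,\alpha b_m\\ 0,\,\alpha c_1,\dots,\alpha c_m\end{matrix};q,\frac{\alpha abz}{q}\right)\\
&\quad=\sum_{n\ge0}\frac{(1-\alpha q^{2n})(\alpha,q/a,q/b)_n(-\alpha ab/q)^nq^{\binom n2}}{(1-\alpha)(q,\alpha a,\alpha b)_n}\;
{}_{m+2}\phi_{m+1}\!\left(\begin{matrix}q^{-n},\,\alpha q^n,\,\alpha b_1,\dots,\alpha b_m\\ 0,\,\alpha c_1,\dots,\alpha c_m\end{matrix};q,zq\right).
\end{aligned}\tag{1}
$$

Their representations of the mock theta functions of orders 2, 3, 5, 6 and 8 come from specializing (1) and evaluating the terminating series. This note concerns (1) itself and leaves those applications unchanged.

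We prove (1) in a more general form. Put

$$
g_n=\prod_{i=1}^n\frac{(a-q^i)(b-q^i)}{q},\qquad P(x)=\frac{(xq,\,xab/q)_\infty}{(xa,\,xb)_\infty}.
$$

If $ab\ne0$, then $g_n=(q/a,q/b)_n(ab/q)^n$.

**Theorem 1.** *Let $\alpha,a,b\in\mathbb C$ satisfy $(\alpha a,\alpha b)_\infty\neq0$. Let $(\gamma_k)_{k\ge0}$ be any complex sequence with $\sum_k|g_k\alpha^k\gamma_k|<\infty$. Then*

$$
P(\alpha)\sum_{k\ge0}g_k\alpha^k\gamma_k
=\sum_{n\ge0}\frac{(1-\alpha q^{2n})(\alpha)_n\,g_n\,(-\alpha)^nq^{\binom n2}}{(1-\alpha)(q,\alpha a,\alpha b)_n}\sum_{k=0}^n(q^{-n},\alpha q^n)_k\,q^k\gamma_k ,\tag{2}
$$

*and the series on the right converges absolutely.*

The factor $(1-\alpha q^{2n})(\alpha)_n/(1-\alpha)$ is a polynomial in $\alpha$ and is read as such. Thus the cases $\alpha=1$, $a=0$ and $b=0$, which the applications in [4] use repeatedly, need no passage to a limit.

To obtain (1), take

$$
\gamma_k=\frac{(\alpha b_1,\dots,\alpha b_m)_k}{(q,\alpha c_1,\dots,\alpha c_m)_k}\,z^k .
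$$

Under the hypotheses of (1), none of $(\alpha a)_\infty$, $(\alpha b)_\infty$, $(\alpha c_i)_\infty$ vanishes. Each term $g_k\alpha^k\gamma_k$ is the preceding one times a factor that tends to $\alpha abz/q$. So Theorem 1 applies in the whole range of (1). In the same way, $\gamma_k=(v)_k/(q,c,d)_k$ gives Liu's ${}_3\phi_2$ transformation [4, Theorem 1.1].

### Previous proofs

Up to a rescaling of $\gamma_k$, identity (2) is due to Liu ([10, Theorem 1.6], [11, Theorem 4.1]), who states it "under suitable convergence conditions". I know of four routes to it.

1. **$q$-derivatives.** Chen and Wang obtain (1) by substituting into Liu's identity. Liu derives that identity from his expansion theorem for analytic functions [10], which rests on his $q$-derivative expansion formula [9].

2. **Matrix inversion.** Wang and Ma [14] prove a generalization by inversion. In the exposition of Bhatnagar and Rai [3], the ingredients are the Bailey matrix inversion, the $q$-Pfaff–Saalschütz sum and analytic continuation.

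3. **Bailey pairs.** One can combine the limiting form of Bailey's lemma [2], which rests on the $q$-Gauss sum, with Andrews' inversion formula for Bailey pairs [1].

4. **Rogers' sum.** One can interchange the sums on the right of (2) and shift $n$ to $n+k$. The inner series is then a limiting case of Rogers' ${}_6\phi_5$ sum [8, (II.20)], with parameters $(\alpha q^{2k},aq^{-k},bq^{-k})$.

The last route is the shortest, but the sum it quotes is exactly the case $z=0$ of (1). A complete proof along this route therefore has two stages. The first proves that sum, for instance by summation by parts, iteration of $\alpha\mapsto\alpha q$ and a limit, as Chen, Chen and Gu do [5]. The second interchanges and reindexes the double series, substitutes the shifted parameters and recombines the products.

### What is new

The contribution of this note is a proof with no second stage. **Hold $\alpha^k\gamma_k$ fixed while $\alpha$ varies.** In (1), this means fixing $\alpha z$, $\alpha b_i$ and $\alpha c_i$. The entire right side then satisfies a first-order recurrence under $\alpha\mapsto\alpha q$. At $\alpha=0$ it is the series on the left, term by term.

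So the whole theorem takes only the steps that route 4 spends on the case $z=0$. Its algebraic content is two identities:

$$
q^{n-k}(1-xq^{n+k})+(1-q^{n-k})=1-xq^{2n},\tag{3}
$$

$$
(1-xaq^n)(1-xbq^n)-\frac xq(a-q^{n+1})(b-q^{n+1})=\Bigl(1-\frac{xab}q\Bigr)(1-xq^{2n+1}).\tag{4}
$$

Both are checked by multiplying out. The proof also replaces Liu's unspecified convergence conditions by absolute convergence of the left side. Section 3 shows that the same argument gives the generalization of Wang and Ma.

The ingredients have precedents. Proving $q$-series summations by Abel's lemma and iteration is the method of Chu [6] and of [5], and relation (6) below is a limiting case of a difference relation used there. Relation (5), read through the Bailey inversion, is a Bailey lattice step of Mc Laughlin [13, Lemma 13.1(2)]; see also Lovejoy [12] and Dousse, Jouhet and Konan [7]. To my knowledge, they have not previously been combined into a direct proof of (1) or (2). No cited result is used in the proofs below.

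## 2. Proof of Theorem 1

Fix the numbers $\beta_k=\alpha^k\gamma_k$. For $x$ in the set $S=\{0,\alpha,\alpha q,\alpha q^2,\dots\}$, define

$$
e_j(x)=\frac{(-x)^jq^{\binom j2}}{(q)_j},\qquad
U_n(x)=\frac{g_n}{(xa,xb)_n},\qquad
V_n(x)=\sum_{k=0}^n(x)_{n+k}\,e_{n-k}(x)\,\beta_k ,
$$

with $e_{-1}=V_{-1}=0$. Put

$$
W_n(x)=\frac{1-xq^{2n}}{1-x}\,V_n(x),\qquad F(x)=\sum_{n\ge0}U_n(x)W_n(x).
$$

Each $W_n$ is a polynomial in $x$, because $W_0=\beta_0$ and $1-x$ divides $(x)_{n+k}$ for $n\geq1$.

**Step 1: the two series in (2) are $F(0)$ and $F(\alpha)$.**

Since $e_j(0)=0$ for $j\ge1$, we have $W_n(0)=\beta_n$. Hence $F(0)=\sum_n g_n\beta_n$ is the series on the left of (2).

Next, $\alpha e_{j-1}(\alpha)=q(1-q^{-j})e_j(\alpha)$. Applying this $k$ times gives

$$\alpha^ke_{n-k}(\alpha)=q^k(q^{-n})_k\,e_n(\alpha).$$

Together with $(\alpha)_{n+k}=(\alpha)_n(\alpha q^n)_k$, this shows that $F(\alpha)$ is the right side of (2), term by term. We must therefore prove that $F(\alpha)=P(\alpha)F(0)$.

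**Step 2: two difference relations.** For $n\ge0$,

$$
W_n(x)=V_n(xq)-xV_{n-1}(xq),\tag{5}
$$

$$
U_n(x)-xU_{n+1}(x)=\frac{(1-xab/q)(1-xq^{2n+1})}{(1-xa)(1-xb)}\,U_n(xq).\tag{6}
$$

Relation (6) is (4) multiplied by $g_n/(xa,xb)_{n+1}$.

For $n=0$, both sides of (5) equal $\beta_0$. For $n\ge1$, note that

$$
e_j(xq)=q^je_j(x),\qquad -x\,e_{j-1}(xq)=(1-q^j)\,e_j(x)\qquad(j\ge0).
$$

So (5) is (3) multiplied by $(xq)_{n+k-1}\,e_{n-k}(x)\,\beta_k$ and summed over $0\le k\le n$.

**Step 3: convergence.**

The quantities $(x)_n$, $1/(q)_n$ and $1/(xa,xb)_n$ are bounded uniformly for $n\geq0$ and $x\in S$. For the last of these, if $x=\alpha q^r$ then

$$(xa,xb)_n=\frac{(\alpha a,\alpha b)_{n+r}}{(\alpha a,\alpha b)_r},$$

and the sequence $(\alpha a,\alpha b)_r$ has nonzero terms and a nonzero limit.

Also $|g_{k+j}|\le M^j|g_k|$, where $M=(1+|a|)(1+|b|)/|q|$. Hence, in either $U_n(x)V_n(xq)$ or $U_{n+1}(x)V_n(xq)$, the term containing $\beta_k$ has modulus at most

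$$
C\,|g_k\beta_k|\cdot|M\alpha|^j|q|^{\binom j2},\qquad j=n-k,\tag{7}
$$

with $C$ independent of $n$, $k$ and $x$. This is summable over $j,k\ge0$. Thus $\sum_nU_n(x)V_n(xq)$ and $\sum_nU_{n+1}(x)V_n(xq)$ converge absolutely and uniformly on $S$.

By (5), the series $F(x)$ does too. Its terms are continuous at $0$, so $F(\alpha q^N)\to F(0)$ as $N\to\infty$.

**Step 4: summation by parts.**

Use (5), shift the index, and then use (6) together with $(1-xq^{2n+1})V_n(xq)=(1-xq)W_n(xq)$:

$$
\begin{aligned}
F(x)&=\sum_{n\ge0}U_n(x)\bigl(V_n(xq)-xV_{n-1}(xq)\bigr)\\
&=\sum_{n\ge0}\bigl(U_n(x)-xU_{n+1}(x)\bigr)V_n(xq)\\
&=\frac{(1-xq)(1-xab/q)}{(1-xa)(1-xb)}\,F(xq).
\end{aligned}
$$

Iterating from $x=\alpha$ gives

$$
F(\alpha)=\frac{(\alpha q,\alpha ab/q)_N}{(\alpha a,\alpha b)_N}\,F(\alpha q^N).
$$

Letting $N\to\infty$, we obtain $F(\alpha)=P(\alpha)F(0)$. This proves Theorem 1, and with it (1). $\qquad\blacksquare$

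## 3. The same proof gives the Wang–Ma transformation

This section is not needed for (1). With one more parameter $\kappa$, the point at which the inner sums collapse to a single term moves from $x=0$ to $x=\kappa$.

**Theorem 2.** *Suppose that $\kappa\ne0$, that $|\kappa ab/q|<1$, and that $(\alpha a,\alpha b,\kappa a,\kappa b,\kappa q)_\infty\ne0$. Let $(\beta_k)$ be any complex sequence with $\sum_k|g_k\beta_k|<\infty$. Then*

$$
\frac{P(\alpha)}{P(\kappa)}\sum_{k\ge0}\frac{g_k\beta_k}{(\kappa a,\kappa b)_k}
=\sum_{n\ge0}\frac{g_n}{(\alpha a,\alpha b)_n}\,\frac{1-\alpha q^{2n}}{1-\alpha}
\sum_{k=0}^n\frac{(\alpha)_{n+k}\,(\alpha/\kappa)_{n-k}}{(\kappa q)_{n+k}\,(q)_{n-k}}\,\kappa^{n-k}\beta_k .\tag{8}
$$

*Proof.* Keep $U_n$, and replace $V_n$ by

$$
V_n(x)=\sum_{k=0}^n\frac{(x)_{n+k}\,\beta_k}{(\kappa q)_{n+k}\,(q)_{n-k}}\prod_{i=0}^{n-k-1}(\kappa-xq^i).
$$

Define $W_n$ and $F$ from these as before. Then $F(\alpha)$ is the right side of (8). Since $W_n(\kappa)=\beta_n$, the series on the left is $F(\kappa)$.

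Relation (5) still holds. The coefficient of $\beta_n$ on each side is $(xq)_{2n}/(\kappa q)_{2n}$. For $j=n-k\ge1$, equality of the coefficients of $\beta_k$ is the identity

$$
(1-xq^{n+k})(\kappa-xq^j)-x(1-\kappa q^{n+k})(1-q^j)=(\kappa-x)(1-xq^{2n})
$$

multiplied by

$$
\frac{(xq)_{n+k-1}}{(\kappa q)_{n+k}\,(q)_j}\prod_{i=1}^{j-1}(\kappa-xq^i).
$$

In Step 3, the extra factor $1/(\kappa q)_{n+k}$ is bounded. The majorant (7) is replaced by

$$
C\,|g_k\beta_k|\prod_{i=1}^{j}\frac{(|a|+|q|^i)(|b|+|q|^i)(|\kappa|+|\alpha||q|^{i-1})}{|q|}.
$$

This is summable over $j,k\ge0$, because the $i$th factor tends to $|\kappa ab/q|<1$.

Step 4 is unchanged and gives $F(\alpha)=P(\alpha)F(0)$. The definition of $F$ does not involve $\alpha$, so the same argument started at $\kappa$ gives $F(\kappa)=P(\kappa)F(0)$. The hypotheses imply $P(\kappa)\neq0$, and (8) follows. $\qquad\blacksquare$

After a rescaling of $\beta_k$, identity (8) is the transformation of Wang and Ma [14] as written in [3, (1.3)], with the parameters $(a,b,y,A)$ there equal to our $(\alpha,\kappa,a/q,\kappa b)$. The case $\beta_k=\delta_{k,0}$ is Rogers' full nonterminating ${}_6\phi_5$ sum, which is thus a consequence of the argument.
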